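\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\se}{\mathsf{s}}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\Td}{\mathbf{Td}}
\newcommand{\RR}{\mathbf{RR}}
\newcommand{\hA}{\hat{\mathbf{A}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}

\title{Riemann-Roch without denominators in smooth $K$-theory}
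\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Riemann-Roch theorem of Bunke and Schick computes the Chern character of a push-forward $\hat p_!x\in\hat K(B)$ in smooth rational cohomology. We compute the Chern classes $\hat c_k(\hat p_!x)$ in smooth \emph{integral} cohomology, with no multiplier, for every smoothly $K$-oriented proper submersion $p\colon W\to B$ with closed fibres. The answer is a universal integer polynomial in fibre integrals of Cheeger-Simons classes. The integrals are taken over bundles built from $W$ by means of resolved cyclic powers.

For almost complex fibres we determine, in every degree and every positive fibre dimension, exactly how many cyclic powers are needed for the Newton classes. As an application, the reduced $\eta$-invariant of a twisted $Spin^c$-Dirac operator is expressed modulo $\Z$ by Cheeger-Simons numbers.
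\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The main results}

\subsubsection{}
Let $p\colon W\to B$ be a smoothly $K$-oriented proper submersion with closed fibres over a compact manifold. Bunke and Schick construct an analytic push-forward $\hat p_!\colon\hat K(W)\to\hat K(B)$ and prove \cite[Thm.~6.19]{BS} that
\begin{equation}\label{bs}
\hat\ch(\hat p_!x)=\int_{W/B}A(p)\cup\hat\ch(x)\qquad\text{in }\hat H(B,\Q)\ .
\end{equation}
The two sides are characters with values in $\R/\Q$. So \eqref{bs} does not see torsion. It gives the holonomy of a determinant line only up to roots of unity, and an $\eta$-invariant only modulo $\Q$.

Such information is carried by the Chern classes $\hat c_k(\hat p_!x)\in\hat H^{2k}(B,\Z)$. Clearing the denominators in \eqref{bs} can at best compute multiples of these classes. In the present paper we compute the classes themselves.

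\subsubsection{}
Integrals over $W$ cannot suffice, since the Todd genus is not an integer polynomial in the Chern numbers. We therefore also integrate over bundles made from $W$.

Suppose first that the fibres are almost complex, of complex dimension $d\ge1$, and let $V\to W$ be a hermitean bundle with connection. For a prime $\ell$ we divide the fibre power $W^\ell$ by the cyclic group and resolve the singularities along the diagonal. We apply this operation $n$ times to a product of projective bundles over $W$, and we integrate an integral Cheeger-Simons class over the fibres of the result. This gives a \emph{tautological integral of weight $\ell^n$} in $\hat H(B,\Z)$ (Definition \ref{taut}). Its definition involves no analysis.

\subsubsection{}
Our first main result is that
$$\hat c_k(\hat p_![V])=\RR_k(W,V)\qquad\text{in }\hat H^{2k}(B,\Z)\ ,$$
where $\RR_k$ is a universal polynomial \emph{with integer coefficients} in tautological integrals (Theorem \ref{main}). By passing to the twistor bundle we obtain such a formula for every smooth $K$-orientation, every fibre dimension and every $x\in\hat K(W)$ (Theorem \ref{general} and \ref{odd}). Thus the hypotheses are those of \eqref{bs}, which is recovered in \ref{recover}. For $B=*$ we get a formula for the reduced $\eta$-invariant in $\R/\Z$ (Corollary \ref{eta}).

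\subsubsection{}
The second main result determines the cost of removing the denominators. Let $\hat s_k$ be the Newton class, the integral lift of $k!\,\hat\ch_k$, and put
$$w_{k,d}:=\frac1{k!}\prod_{\ell\text{ prime}}\ell^{\lfloor (k+d)/(\ell-1)\rfloor}\in\Z\ .$$
Then $\hat s_k(\hat p_![V])$ is an integer \emph{linear} combination of tautological integrals whose weights divide $w_{k,d}$. This is optimal for all $k\ge0$ and $d\ge1$. In any universal polynomial formula for line bundles $V$, the least common multiple of the weights is divisible by $w_{k,d}$ (Theorem \ref{sharp}).

\subsubsection{}
For example, $w_{1,1}=12$. For a bundle of oriented surfaces with vertical bundle $T$ we can divide Mumford's relation $12\lambda=\kappa$ by $12$. In the notation of Section \ref{sec2},
\begin{equation}\label{mumford}
\hat c_1(\hat p_!1)=3\int_{W/B}\hat c_1(T)^2+\int_{\Phi_3W/B}\hat e(\cN)^2-\int_{\Phi_2\Phi_2W/B}\hat e(\cN^{[2]})^2\cup\hat e(\cN)\ .
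\end{equation}
This determines the determinant line bundle with its connection up to isomorphism.

\subsubsection{}
The tautological integrals are defined in Section \ref{sec2}. In Section \ref{sec3} we extend a family, allowing singular fibres, to a base in which all odd cycles of $B$ bound. This reduces identities in $\hat H(B,\Z)$ to identities between rational polynomials. Section \ref{sec4} provides the required polynomial identities. The main theorems are proved in Section \ref{sec5}.

\subsection{Smooth characteristic classes}

\subsubsection{}
A class $u\in\hat H^k(B,\Z)$ is a homomorphism from smooth $(k-1)$-cycles to $\R/\Z$ with $u(\partial C)=\int_CR(u)$, see \cite{CS}. Fibre integration is given by $(\int_{W/B}u)(z)=u(p^{-1}z)$, see \cite{BB}. The maps $R$ and $a$ are as in \cite{BS}.

A geometric bundle is a hermitean bundle with a metric connection. We use the natural classes $\hat c_k\colon\hat K^0\to\hat H^{2k}(-,\Z)$ of \cite{Bu}. They satisfy the Whitney formula and extend the Cheeger-Simons classes. The curvature of $\hat c_k(y)$ is the usual polynomial in the components of $R(y)$. Consequently every $Q\in H^*(BU,\Z)$ has a lift $\hat Q$. We write $e$ for the top Chern class of a bundle.

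\subsubsection{}\label{parity}
Let $G$ be a compact Lie group, $P\to W$ a $G$-principal bundle with connection, and $F$ a complex $G$-manifold. An invariant geometric bundle on $F$ induces a geometric bundle on $P\times_GF$, denoted by the same symbol. Its characteristic forms are the Chern-Weil images of the equivariant ones, and the Chern-Weil map commutes with integration over $F$ \cite[Sec.~7.6]{BGV}.

A point carries no non-zero equivariant form of odd degree. Hence \emph{the Chern-Weil image of a compactly supported equivariant form of odd degree has fibre integral zero}. The same holds for integrable forms.

\subsection{Related results}

\subsubsection{}
Freed and Lott \cite{FL} identify the analytic push-forward with a topological one in $\hat K(B)$ and deduce \eqref{bs}. A short proof of \eqref{bs} is given in \cite{Ho}. Bunke \cite{Bu} raises the question of refining integral index theorems by means of the classes $\hat c_k$. Our Proposition \ref{kext} is a relative index theorem of the Freed-Lott type. Its proof uses the pairing with $K$-homology, a method taken from \cite{Lo,BS,FL}.

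\subsubsection{}
Formulas without denominators are classical for embeddings \cite{Jo} and for finite coverings \cite{FM}. In relative dimension $d\ge0$, Pappas \cite{Pa} computes $w_{k,d}\,s_k(p_!V)$ in Chow groups. The weight one case of Theorem \ref{main} is the smooth counterpart of his formula. Madsen \cite{Ma} shows for surface bundles that merely clearing denominators can give a false statement, and he proves a corrected formula with a multiplier.

\subsubsection{}
The use of cyclic powers to explain divisibilities in cobordism goes back to Quillen \cite{Qu}. The operation $\Phi$ of Lemma \ref{operation} is a variant of Vishik's symmetric operations. These were constructed from Hilbert squares for $\ell=2$ in \cite{V1}, and algebraically for all primes in \cite{V2,V3}. Vishik shows that they encode all divisibilities of characteristic numbers, and this idea guides Section \ref{sec4}. We need a construction on the level of manifolds with connections, and a bound on the number of iterations. Our homotopy theoretic input is the work of Wilson \cite{Wi} and Ravenel-Wilson \cite{RW}.

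\section{Tautological integrals}\label{sec2}

\subsection{Complex families}

\subsubsection{}
\begin{ddd}
A complex family of dimension $d\ge1$ is a proper submersion $p\colon W\to B$ with closed fibres, together with the structure of a geometric bundle of complex rank $d$ on $T:=T^vp$. A pair $\cW=(W,\xi)$ is a complex family with a geometric bundle $\xi\to W$. Its codimension is $\rk\xi-d$. For $Q\in H^*(BU,\Z)$ we put
$$\hat\kappa_Q(\cW):=\int_{W/B}\hat e(\xi)\cup\hat Q(T-\xi)\in\hat H^{ev}(B,\Z)\ .$$
\end{ddd}
One should think of $\cW$ as the zero locus of a section of $\xi$.

\subsubsection{}\label{basic}
Let $V\to W$ be a geometric bundle of rank $r\ge1$. Let $\ba=(a'_1,\dots,a'_s;a''_1,\dots,a''_t)$ consist of positive integers, with $s,t\ge0$. Let $W_\ba$ be the fibre product over $W$ of $s$ copies of $\P(T)$ and $t$ copies of $\P(V)$. With the Fubini-Study metrics and \ref{parity} it is a complex family over $B$. We define
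$$\cW_\ba:=\Big(W_\ba,\ \bigoplus_i\cO'_i(1)^{\oplus(d-1+a_i')}\oplus\bigoplus_i\cO''_i(1)^{\oplus(r-1+a_i'')}\Big)\ .$$

\subsection{The local model}

\subsubsection{}
Fix a prime $\ell$ and a non-trivial character $\chi$ of the cyclic group $C_\ell$. For a hermitean vector space or bundle $\tau$ put $\bar\tau:=\bigoplus_{i=1}^{\ell-1}\tau\otimes\chi^i$, so that $\tau^{\oplus\ell}\cong\tau\oplus\bar\tau$. We write $v$ for a point of $\bar\tau$.

\begin{lem}\label{model}
For $\tau\ne0$ there are a complex manifold $M(\tau)$ with a hermitean metric, a proper map $M(\tau)\to\bar\tau/C_\ell$, a hermitean holomorphic bundle $\cN=\bigoplus_{i=1}^{\ell-1}\cL_i$ on $M(\tau)$, and a section $u$ of $\tau\otimes\cN$. They are natural for isometries and have the following properties.
\begin{enumerate}
\item Over $v\neq0$ the map is an isomorphism, $\cL_i$ is the flat line bundle of $\chi^i$, and $u=v$. For $|v|\ge1$ all metrics are the standard flat ones.
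\item In $M(\tau\oplus\gamma)$ the component $u^\gamma$ is transversal to zero and vanishes exactly on $M(\tau)$. The data restrict to those of $M(\tau)$, and
$$TM(\tau\oplus\gamma)_{|M(\tau)}=TM(\tau)\oplus(\gamma\otimes\cN)$$
as hermitean holomorphic bundles.
\end{enumerate}
\end{lem}
\begin{proof}
For odd $\ell$ fix a toric resolution of the isolated singularity $\bar\C/C_\ell$, for $\ell=3$ the minimal one. By \cite[Thms.~11.1.9, 5.1.11]{CLS} it is a quotient $O/\Gamma$. Here $O\subset\C^{\ell-1}\times\C^N$ is the complement of a union of coordinate subspaces, and $\Gamma$ acts diagonally, freely and properly. The last $N$ coordinates $y_j$ define the exceptional divisors. For $\ell=2$ take $O=\C^*\times\C$, with $\Gamma=\C^*$ acting with weights $(1,-2)$. Put
$$M(\tau):=\{(u,y)\in\tau^{\ell-1}\times\C^N\mid(|u_1|,\dots,|u_{\ell-1}|,y)\in O\}/\Gamma\ .$$
Let $\cL_i$ and $\mathcal K_j$ be the line bundles of the characters by which $\Gamma$ scales $u_i$ and $y_j$. The map to $\bar\tau/C_\ell$ is given by the same monomials as for $\tau=\C$. By taking norms we see that the action is free and proper and that this map is proper. Where all $y_j\ne0$ we can normalize $y_j=1$, which leaves the group $C_\ell$ acting on $\bar\tau\setminus0$.

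For $\tau=\C$ choose metrics on $\cL_i$ and $\mathcal K_j$ which are invariant under the compact torus, those on $\cL_i$ being the flat ones for $|v|\ge1/2$. They are given by smooth functions of $|u_i|^2$ and $|y_j|^2$, and we use the same functions for every $\tau$. Give
$$TM(\tau)=\Big(\tau\otimes\cN\oplus\bigoplus_j\mathcal K_j\Big)\Big/\mathrm{Lie}\,\Gamma$$
the quotient metric. Then join it to the flat metric on $1/2\le|v|\le1$ by a fixed cut-off function of $|v|$. Property (2) holds since the $\Gamma$-orbits have no $\gamma$-component along $u^\gamma=0$.
\end{proof}
We always use the Chern connections on these bundles.

\subsubsection{}
For a second hermitean space $\mu$ and $Q\in H^*(BU,\Z)$ we form the $U(\tau)\times U(\mu)$-equivariant integral
$$\Lambda_Q(\tau,\mu):=\int_{M(\tau)}\Big(e(\mu\otimes\cN)\,Q(\tau+TM-\mu-\mu\otimes\cN)-e(\mu)^{\ell-1}Q(\ell\tau-\ell\mu)\Big)\ .$$
The integrand vanishes for $|v|\ge1$. For degree reasons,
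\begin{equation}\label{vanish}
\int_{M(\tau)}\big(e(\gamma\otimes\cN)-e(\gamma)^{\ell-1}\big)=0\qquad\text{if }\dim\gamma<\dim\tau\ .
\end{equation}

\begin{lem}\label{lambda}
There are linear maps $\lambda_m\colon H^*(BU,\Z)\to\frac1\ell H^*(BU,\Z)$, $m\in\Z$, such that $\Lambda_Q(\tau,\mu)=(\lambda_mQ)(\tau-\mu)$ for $m=\dim\mu-\dim\tau$.
\end{lem}
\begin{proof}
Write the integrand as $\alpha-\alpha_0$, and put $G=U(\tau)\times U(\mu)$ and $D=\{|v|\le1\}$. The same expression defines a class in $H^*_G(D,\Z)$. Its restriction to $\partial D$ comes from a class on $BG\times BC_\ell$ which vanishes on $BG$ and is therefore killed by $\ell$. So $\ell(\alpha-\alpha_0)$ lifts to $H^*_G(D,\partial D,\Z)$. Over $\R$ the lift is unique, since $H_G^*(\partial D,\R)=H^*(BG,\R)/(e(\tau)^{\ell-1})$ is even. Hence $\ell\Lambda_Q$ is integral.

The integrand for $(\tau\oplus\gamma,\mu\oplus\gamma)$ has the form
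$$e(\gamma\otimes\cN)(\alpha'-\alpha_0)+\big(e(\gamma\otimes\cN)-e(\gamma)^{\ell-1}\big)\alpha_0\ ,$$
where $\alpha'-\alpha_0$ has compact support and restricts to $\alpha-\alpha_0$ on $M(\tau)$. By Lemma \ref{model}(2) the first term contributes $\Lambda_Q(\tau,\mu)$. By \eqref{vanish} the second contributes zero. So the characteristic class $\Lambda_Q$ only depends on the virtual bundle $\tau-\mu$.
\end{proof}

\subsection{Resolved cyclic powers}

\subsubsection{}\label{cyclic}
Let $W\to B$ be a complex family. The group $C_\ell$ acts on the fibre power $W^\ell$, freely outside the diagonal, and the normal bundle of the diagonal is $\bar T$. Choose a \emph{tube}, by which we mean an equivariant tubular neighbourhood $\bar T\hookrightarrow W^\ell$ over $B$ which is proper on closed disc bundles. We define $\Phi_\ell W\to B$ by replacing $\bar T/C_\ell\subset W^\ell/C_\ell$ with the bundle $M(T)\to W$. The region $|v|\le2$ will be called the \emph{core}.

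Fix a smooth $h\colon[0,\infty)\to[0,1]$ with $h=0$ on $[0,2]$ and $h=1$ on $[3,\infty)$. Define equivariant maps $\varrho_t\colon W^\ell\to W^\ell$, $t\in[0,1]$, by
$$\varrho_t(v):=\big(t+(1-t)h(|v|)\big)v$$
on the tube and by the identity outside. Then $\varrho_1=\mathrm{id}$, and $\varrho_0$ collapses the core to the diagonal.

\subsubsection{}\label{bundles}
Let $\xi\to W$ be a geometric bundle, and let $\xi^{\boxplus\ell}$ be the sum of its $\ell$ pull-backs to $W^\ell$. On the core, $\varrho_0^*\xi^{\boxplus\ell}$ is the pull-back of $\xi\oplus\bar\xi$. We let $\xi^{[\ell]}\to\Phi_\ell W$ be the geometric bundle which is $\varrho_0^*\xi^{\boxplus\ell}/C_\ell$ outside $\{|v|\le1\}$, and $\xi\oplus\xi\otimes\cN$ on the core. The bundle $\cN$ extends to $\Phi_\ell W$ and is flat outside the core.

In the same way we glue $\varrho_0^*T^{\boxplus\ell}/C_\ell$ to $T\oplus TM(T)$. On the tube the connection of $T$ identifies the vertical tangent spaces at $v$ and at $\varrho_0(v)$. This identifies the glued bundle with the vertical bundle of $\Phi_\ell W$, which thus becomes a complex family of dimension $\ell d$. For $j\ge0$ we put
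$$\Phi_{\ell,j}(W,\xi):=\big(\Phi_\ell W,\ \xi^{[\ell]}\oplus\cN^{\oplus j}\big)\ .$$

\begin{ddd}\label{taut}
The tautological integrals of $(W,V)$ of weight $\ell^n$, $n\ge0$, are the classes
$$\hat\kappa_Q\big(\Phi_{\ell,j_n}\cdots\Phi_{\ell,j_1}\cW_\ba\big)\in\hat H^{ev}(B,\Z)\ .$$
\end{ddd}
They do not depend on the tubes, as Theorem \ref{symbol} will show.

\subsection{$Spin^c$-families}

\subsubsection{}\label{orient}
Let $\nabla$ be any $Spin^c$-connection on the vertical bundle of a proper submersion $p$. In the notation of \cite[Sec.~3.1]{BS} it determines the smooth $K$-orientation
$$o(\nabla):=\big(g^{T^vp},T^hp,\tilde\nabla,\tilde\hA^c(\tilde\nabla,\nabla)\big)\ .$$
For this orientation $R(\hat p_!x)=\int_{W/B}\hA^c(\nabla)\wedge R(x)$. Every smooth refinement of the same $Spin^c$-structure is $o(\nabla)+\sigma$ for an odd form $\sigma$. Adding $\sigma$ changes $\hat p_!x$ by $-a(\int_{W/B}\sigma\wedge R(x))$.

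The composite of $o(\nabla)$ and $o(\nabla')$ is $o(\nabla\oplus\nabla')$. Indeed, the form in \cite[Def.~3.21]{BS} becomes the sum of the transgressions from $\nabla\oplus\nabla'$ to $\tilde\nabla^{adia}$ and from there to $\tilde\nabla^\lambda_q$.

A complex family is always oriented by its connection, so that $\hA^c(\nabla)=\Td(T)$. We shall use freely the naturality, the functoriality and the projection formula of the push-forward \cite[Lemma 3.20, Thm.~3.23, Prop.~4.5]{BS}.

\subsubsection{}
Assume that $p$ has fibres of real dimension $2n>0$ and the orientation $o(\nabla)$. Let $q\colon Z\to W$ be the twistor bundle, with fibre the hermitean symmetric space $SO(2n)/U(n)$. Over $Z$ the structure group reduces to the preimage $U(n)\times U(1)$ of $U(n)$ in $Spin^c(2n)$. Let $\nabla^J$ be the projection of $q^*\nabla$ to this reduction.

Then $q^*T^vp$ is a complex geometric bundle, and its $Spin^c$-structure is the complex one twisted by a geometric line bundle $L$. So $Z\to B$ is a complex family of dimension $n(n+1)/2$.

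\begin{lem}\label{twistor}
For $x\in\hat K(W)$ we have $\hat p_!x=\widehat{(pq)}_!([L]\cup q^*x)$.
\end{lem}
\begin{proof}
The equivariant Todd genus of $SO(2n)/U(n)$ is the trivial representation. Hence both the curvature and the underlying class of $\hat q_!1$ are $1$, and $\hat q_!1-1\in a(H^{odd}(W,\R))$. This holds for every principal bundle with connection. By \cite{NR} ours is pulled back from a compact manifold without odd real cohomology in degrees $\le\dim W$. Therefore $\hat q_!1=1$.

It follows that $\hat p_!x$ is the push-forward of $q^*x$ for the connection $\nabla^{T^vq}\oplus q^*\nabla$. If we replace $q^*\nabla$ by $\nabla^J$, then it changes by $a(\int_{W/B}\theta\wedge R(x))$, where
$$\theta=\int_{Z/W}\Td(T^vq)\wedge\tilde\hA^c(\nabla^J,q^*\nabla)\ .$$
For the linear path of connections, $\theta=0$ by \ref{parity}.
\end{proof}

\section{Families with singular fibres}\label{sec3}

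\subsection{Extensions}

\subsubsection{}
Let $B$ be a compact submanifold, possibly empty, of a closed oriented manifold $X$. We prolong objects over $B$ across $\partial B$ and pull them back to a tubular neighbourhood. ``Near $B$'' means over a sufficiently small neighbourhood of $B$.

\begin{ddd}\label{extension}
An extension of a complex family $W\to B$ of dimension $d$ consists of a smooth map $f\colon W'\to X$ from a closed manifold, geometric bundles $\tau,\nu$ on $W'$ with $\rk\tau-\rk\nu=d$, and a real isomorphism $TW'\oplus\nu\cong f^*TX\oplus\tau$. Near $B$ we require that $f$ is the given family, that $\tau=T\oplus\nu$ as geometric bundles, and that the isomorphism comes from a horizontal distribution. An extension of $(W,\xi)$ includes an extension of the geometric bundle $\xi$.
\end{ddd}

Let $\bar\Omega(X,B)$ be the ring of closed forms on $X$ modulo differentials of forms which vanish near $B$. We obtain the same group from closed currents which are smooth near $B$, modulo differentials of currents which vanish near $B$. This is because forms and currents both compute $H^*_c(X\setminus B,\R)$. So for a closed form $\alpha$ on $W'$ the current $f_*\alpha$ defines a class $\int_f\alpha\in\bar\Omega(X,B)$. For an extension $\cW'$ of a pair we put
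$$\kappa_Q(\cW'):=\int_fe(\xi)\,Q(\tau-\nu-\xi)\ .$$

\begin{ddd}
We say that a class in $\hat H(B,\Z)$ or $\hat K(B)$ extends with curvature $\omega\in\bar\Omega(X,B)$ if it is the restriction of a class on $X$ whose curvature represents $\omega$.
\end{ddd}

\subsubsection{}\label{thick}
We can thicken $f$ to a submersion. Choose a surjection $g\colon\C^N\to f^*TX$. Choose a function $\theta\ge0$ on $X$ which vanishes near $B$, and only in the region where the requirements of Definition \ref{extension} hold. Add $\C^N$ to $\tau$ and $\nu$, and let $E$ be the total space of the new bundle $\nu$. If $n$ denotes the $\C^N$-component, then for small $\epsilon>0$
$$E\to X\ ,\qquad\exp_{f(w)}\big(\epsilon\,\theta\,g(n)/\sqrt{1+|n|^2}\big)\ ,$$
is a submersion. Near $B$ it is the composition $E\to W'\to X$.

Along $W'$ its differential is homotopic through surjections, constantly near $B$, to the given projection $TW'\oplus\nu\to f^*TX$. To see this, first interpolate on the old summands and then scale $g$ to zero. So the vertical bundle of $E$ is identified with $\tau$, in the standard way near $B$. We pull back all bundles from $W'$ to $E$, and we let $\se$ be the tautological section of $\nu$.

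\subsubsection{}
Let $U$ be a compactly supported Thom form on $E$. Then $\delta_{W'}=U+d\psi$ for a compactly supported integrable form $\psi$. The integral of $\psi$ along $E\to W'$ vanishes for degree reasons, so $\int_{E/X}\psi\wedge\alpha$ vanishes near $B$. Hence
\begin{equation}\label{thom}
\int_f\alpha=\Big[\int_{E/X}U\wedge\alpha\Big]\ .
\end{equation}
Let $N\to X$ be a compact oriented manifold or a chain, transversal to $f$ and with boundary in $B$. Let $\beta$ be a closed form on $N$. The same argument and Stokes' theorem give
\begin{equation}\label{fubini}
\int_N\beta\wedge\int_f\alpha=\int_{N\times_XW'}\beta\wedge\alpha\ .
\end{equation}

\begin{lem}\label{hext}
Given an extension of $(W,\xi)$ and an integral characteristic class $P$, the class $\int_{W/B}\hat P(T,\xi)$ extends with curvature $\int_fP(\tau-\nu,\xi)$.
\end{lem}
\begin{proof}
In degree zero this is the integrality of Chern numbers. In positive degree call the class $u$, and let $\omega$ represent the proposed curvature. Let $C$ be a chain in $X$ with boundary in $B$. We may assume it transversal to $f$. The character $\hat P(\tau-\nu,\xi)$ is defined on all of $W'$, and $f^{-1}C$ bounds $p^{-1}\partial C$. So $u(\partial C)=\int_C\omega$ by \eqref{fubini}.

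Thus $u$ and $\partial C\mapsto\int_C\omega$ define one homomorphism on the sum of the cycles of $B$ and the boundaries of $X$. It extends to all cycles of $X$ since $\R/\Z$ is divisible.
\end{proof}

\subsection{Extension of the push-forward}

\subsubsection{}
\begin{prop}\label{kext}
Given an extension of $(W,V)$, the class $\hat p_![V]\in\hat K^0(B)$ extends with curvature $\int_f\Td(\tau-\nu)\,\ch(V)$.
\end{prop}
\begin{proof}
Let $\omega$ represent this class. By the topological Riemann-Roch theorem its de Rham class is $\ch(f_!V)$. So $\omega=R(y)$ for some $y\in\hat K^0(X)$, and $\Delta:=y_{|B}-\hat p_![V]$ is flat. It suffices to extend $\Delta$ to a flat class on $X$.

We have $\hat K^0_{flat}\cong\mathrm{Hom}(K_1(-),\R/\Z)$, where the pairing with a closed $Spin^c$-manifold is the push-forward to a point \cite[1.3.3, Prop.~2.25]{BS}, \cite{Lo}. So we must show that $\Delta$ annihilates the image of $K_0(X,B)\to K_1(B)$. By \cite{CF} the group $K_0(X,B)$ is generated by even-dimensional compact $Spin^c$-manifolds $(N,\partial N)\to(X,B)$. We can assume that the map is transversal to $f$ and constant in the collar direction. Give $TN$ a connection of product form near $\partial N$.

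The manifold $W_N:=N\times_XW'$ satisfies $TW_N\oplus\nu\cong TN\oplus\tau$ and inherits a $Spin^c$-structure. Give it a connection which is $\nabla^{TN}\oplus\nabla^T$ near the boundary. By \ref{orient} it induces the composite orientation on $\partial W_N\to\partial N\to*$.

Now apply functoriality and the bordism formula \cite[Prop.~5.18]{BS}. Up to a common sign, the push-forwards of $y$ and $\hat p_![V]$ along $\partial N\to*$ are the classes in $\R/\Z$ of
$$\int_N\hA^c(TN)\wedge\omega\qquad\text{and}\qquad\int_{W_N}\hA^c(TW_N)\wedge\ch(V)\ .$$
The forms $\hA^c(TW_N)$ and $\hA^c(TN)\wedge\Td(\tau-\nu)$ differ by the differential of a form supported in the interior. So the two numbers agree by \eqref{fubini}.
\end{proof}

\subsection{Extension of the tautological integrals}

\subsubsection{}\label{fibre}
Consider an extension of $(W,\xi)$, and let $G$ be the product of the unitary structure groups of $\tau,\nu,\xi$. Near $B$ the principal bundle and its connection reduce to the product $H$ of the structure groups of $T,\nu,\xi$.

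Let $F$ be a complex $G$-manifold, and let $\zeta\to F$ be an invariant geometric bundle with an $H$-invariant transversal section $u$. On the associated $F$-bundle over $W'$ choose a transversal section $t$ of $\zeta$ which equals $u$ near $B$. Let $f_t\colon t^{-1}(0)\to X$ be the projection. For a closed, even, compactly supported equivariant form $\alpha$ on $F$ we then have
\begin{equation}\label{zero}
\int_{f_t}\alpha=\int_f\int_F\alpha\wedge e(\zeta)\ .
\end{equation}
Indeed, $\delta_{t=0}=e(\zeta)+d\,t^*\Psi$, where $\Psi$ is Chern's transgression of the Euler form. Near $B$ the fibre integral of $\alpha\wedge t^*\Psi$ vanishes by \ref{parity}, applied to $H$.

\subsubsection{}\label{segre}
Put $MU_r:=MU\wedge BU(r)_+$. The classes in $MU_r^{2m}(X)$ are represented by proper complex oriented maps $f$ to $X$ with a bundle $V$ of rank $r$ on the source \cite{Qu}. For $P\in H^*(BU\times BU(r),\Z)$ we have the stable operation
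$$\kappa(P)\colon(f,V)\mapsto f_!P(\tau-\nu,V)$$
to integral cohomology, where $\tau-\nu$ is the virtual tangent bundle of $f$. The corresponding operations on $MU$ are written $\kappa_Q$.

For bundles $\tau,\mu$ with $\rk\mu-\rk\tau=i-1$ consider the push-forward of $e^{MU}(\mu\otimes\cO(1))$ along $\P(\tau)$. It does not change if we add the same bundle to $\tau$ and $\mu$. So it defines a class $\varsigma_i(\tau-\mu)$, where $\varsigma_i\in MU^{2i}(BU)$ lifts the $i$-th Segre class. We define a stable operation from $MU_r$ to $MU$ by
$$S_\ba(f,V):=f_!\Big(\prod_i\varsigma_{a_i'}(\tau-\nu)\prod_i\varsigma_{a_i''}(V)\Big)\ .$$
We have $\kappa_Q\circ S_\ba=\kappa(S_\ba^*Q)$ with an integral class $S_\ba^*Q$. The classes $S_\ba^*1$ are the monomials in the Segre classes, so they span $H^*(BU\times BU(r),\Z)$.

The bundle $\P(T)\subset\P(T\oplus\nu)$ is cut out by the canonical section of $\nu\otimes\cO(1)$. Apply \ref{fibre} to an extension of $(W,V)$, with $F$ a product of copies of $\P(\tau)$ and $\P(V)$. The zero set of $t$ gives an extension $\cW_\ba'$ of $\cW_\ba$, and \eqref{zero} reads
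\begin{equation}\label{basicformula}
\kappa_Q(\cW'_\ba)=\int_f(S_\ba^*Q)(\tau-\nu,V)\ .
\end{equation}

\subsubsection{}
We now come to the main geometric step. Write $Q(x_1+\dots+x_\ell)=\sum Q_1(x_1)\cdots Q_\ell(x_\ell)$ for the iterated coproduct of $Q$.

\begin{prop}\label{power}
Let $\cW'$ be an extension of a pair $\cW$ of codimension $m$. Then $\Phi_{\ell,j}\cW$ has an extension $\tilde\cW$ such that in $\bar\Omega(X,B)$, for all $Q$,
\begin{equation}\label{key}
\kappa_Q(\tilde\cW)=\kappa_{\lambda_{m+j}Q}(\cW')+
\begin{cases}\frac1\ell\sum\kappa_{Q_1}(\cW')\cdots\kappa_{Q_\ell}(\cW')&j=0\ ,\\0&j>0\ .\end{cases}
\end{equation}
\end{prop}
\begin{proof}
\emph{Construction.} Let $E$ and $\se$ be as in \ref{thick}, and let $E^\ell$ be the fibre power over $X$. Near $B$ it is the total space of $\nu^{\boxplus\ell}\to W^\ell$. There, radial parallel transport turns the tube of $W^\ell$ into a tube of $E^\ell$, with $\bar\tau=\bar T\oplus\bar\nu$. Tubes are unique up to isotopy, so we can extend this tube over $X$. As in \ref{cyclic} and \ref{bundles} we get the maps $\varrho_t$, the submersion $\Phi_\ell E\to X$ with its geometric vertical bundle $\tilde\tau$, and the bundles $\tilde\nu:=\nu^{[\ell]}$ and $\tilde\xi:=\xi^{[\ell]}\oplus\cN^{\oplus j}$.

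Identify the bundles $\varrho_t^*\nu^{\boxplus\ell}$ by radial transport and put $\se_t:=\varrho_t^*\se^{\boxplus\ell}$. The norm of these sections is proper, uniformly in $t$. On the core we have $\se_0=(\se,0)$, and near $B$ we have $\se_t=(\se,tv^\nu)$ there.

Choose a cut-off function $\varphi$ on $X$ which is $1$ near $B$ and is supported where the last formula holds. The section $\se_\varphi$ descends to a section of $\tilde\nu$, given on the core by $(\se,\varphi u^\nu)$. By Lemma \ref{model}(2), near $B$ it is transversal, its zero set is $\Phi_\ell W$, and the geometric data restrict as Definition \ref{extension} demands.

Perturb this section on a compact set away from $B$ to a transversal section $\tilde\se$ which on the core still has the form $(\se,t)$. Its zero set, with the projection $\tilde f$ and the bundles $\tilde\tau,\tilde\nu,\tilde\xi$, is the extension $\tilde\cW$.

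\emph{The contribution of the diagonal.} Put $\alpha:=e(\tilde\xi)Q(\tilde\tau-\tilde\nu-\tilde\xi)$. On $E^\ell$ define
$$\beta:=e(\xi^{\boxplus\ell})\,Q\big((\tau-\nu-\xi)^{\boxplus\ell}\big)\quad\text{if }j=0\ ,\qquad\beta:=0\quad\text{if }j>0\ .$$
The invariant form $\varrho_0^*\beta$ is pulled back from $E$ on the core, so it defines a form on $\Phi_\ell E$. The difference $\alpha-\varrho_0^*\beta$ is supported in $|v|\le1$ and comes from an equivariant form on $M(\tau)$.

Apply \eqref{zero} with $F=M(\tau)$, $\zeta=\nu\otimes\cN$ and the section $u^\nu$. By \eqref{vanish} we may replace $e(\nu\otimes\cN)$ by $e(\nu)^{\ell-1}$ in the term containing $\beta$. With $\mu:=\nu\oplus\xi\oplus\C^j$ we obtain
$$\int_{\tilde f}(\alpha-\varrho_0^*\beta)=\int_fe(\xi)\,\Lambda_Q(\tau,\mu)=\kappa_{\lambda_{m+j}Q}(\cW')\ .$$

\emph{The remaining contribution.} Let $j=0$. Choose a transversal perturbation $\se'$ of $\se_\varphi$ on $E^\ell$, supported in a compact set away from $B$. It need not be equivariant. We require that it is the lift of $\tilde\se$ outside $\{|v|<1\}$ and has the form $(\se,t')$ on the core. Let $f'$ be the projection of its zero set to $X$. Then
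$$\ell\,\tilde f_*\varrho_0^*\beta=f'_*\varrho_0^*\beta$$
as currents. Indeed, outside $\{|v|<1\}$ one zero set is an $\ell$-fold covering of the other. The parts with $|v|\le1$ contribute nothing. They have dimension $\dim X+2\ell d>\dim W'$, while on them $\varrho_0^*\beta$ and every test form are pulled back from $W'$.

Next, $\int_{f'}\varrho_0^*\beta=\int_{f'}\beta$. The difference of the currents is the differential of $f'_*\int_0^1\varrho_t^*\beta$. This vanishes near $B$, because there the homotopy maps $[0,1]\times W^\ell$ over $X$ into $W^\ell$, which has smaller dimension.

Finally, as in \eqref{thom}, the class $\int_{f'}\beta$ is represented by $\int_{E^\ell/X}\se'^*U^{\boxtimes\ell}\wedge\beta$. There is a homotopy from $\se'$ to $\se_1=\se^{\boxplus\ell}$ which has proper norm and is constant near $B$. So we may replace $\se'$ by $\se^{\boxplus\ell}$. Fubini's theorem and \eqref{thom} now give $\sum\kappa_{Q_1}(\cW')\cdots\kappa_{Q_\ell}(\cW')$.
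\end{proof}

\subsection{Symbols}

\subsubsection{}\label{wilson}
Let $Y_m:=\Omega^\infty\Sigma^{2m}MU_r$. The spectrum $MU_r$ is a sum of even suspensions of $MU$, and $\ell$-locally of $BP$. By Wilson's theorem \cite[Thm.~3.3]{Wi}, \cite{RW}, the homology of $Y_m$ is free and concentrated in even degrees, and the $\ell$-local Pontrjagin ring of the zero component is polynomial. The components are simply connected and of finite type. So $Y_m$ has a cell structure with only even cells. The same applies to $\Omega^\infty\Sigma^{2m}MU$.

The spaces $\kappa\big(H^{2k-2m}(BU\times BU(r),\Q)\big)$, $k\ge0$, freely generate a commutative subalgebra
$$\cP_m\subset H^*(Y_m,\Q)\ .$$
An extension of $(W,V)$ defines a ring homomorphism $\cP_{-d}\to\bar\Omega(X,B)$ by $\kappa(P)\mapsto\int_fP(\tau-\nu,V)$.

\begin{ddd}
A class $u\in\hat H^{ev}(B,\Z)$ has the symbol $\Pi\in\cP_{-d}$ if, for every extension of $(W,V)$, it extends with curvature the image of $\Pi$.
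\end{ddd}

Symbols add and multiply. By Lemma \ref{hext}, \eqref{basicformula} and \eqref{key}, each tautological integral has a symbol which depends only on its indices and on $d,r$. By Proposition \ref{kext}, $\hat s_k(\hat p_![V])$ has the symbol $k!\,\kappa((\Td\,\ch)_{k+d})$. The class $\hat c_k(\hat p_![V])$ has the symbol obtained from these by Newton's formulas.

\subsubsection{}
\begin{theorem}\label{symbol}
\begin{enumerate}
\item Two classes in $\hat H^{ev}(B,\Z)$ with the same symbol are equal.
\item Let $g\colon B\to A$ be a map to a finite complex with only even cells, and let $[W,V]=g^*z$ for some $z\in MU_r^{-2d}(A)$. If $u$ has the symbol $\Pi$, then $\Pi(z)\in H^*(A,\Z)$, and the class underlying $u$ is $g^*\Pi(z)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Data $(A,g,z)$ as in (2) always exist: take a finite subcomplex of $Y_{-d}$. Given such data, let $X$ be the double of a regular neighbourhood of $A$ in a Euclidean space of large dimension. It retracts onto $A$. Deform $g$ to an embedding $B\subset X$. The relative Pontrjagin-Thom construction represents the pull-back of $z$ to $X$ by an extension of $(W,V)$.

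If $u$ has the symbol $\Pi$, it is the restriction of a character on $X$. The class of this character restricts to an integral class on $A$ with real image $\Pi(z)$. As $H^*(A,\Z)$ is torsion-free, this proves (2).

If $\Pi=0$, then $u(\partial C)=0$ for every chain $C$ in $X$ with boundary in $B$. Every odd cycle of $B$ is such a boundary, since $B\to X$ factors through $A$ up to homotopy. In degree zero a class is determined by its curvature. This proves (1).
\end{proof}

\section{The universal classes}\label{sec4}

\subsection{Cobordism operations}

\subsubsection{}
In this section the prime $\ell$ is fixed.

\begin{lem}\label{operation}
For every $m\in\Z$ there is a pointed operation $\Phi\colon MU^{2m}\to MU^{2\ell m}$ such that, rationally,
\begin{equation}\label{phi}
\kappa_Q(\Phi z)=\kappa_{\lambda_mQ}(z)+\frac1\ell\sum\kappa_{Q_1}(z)\cdots\kappa_{Q_\ell}(z)\ .
\end{equation}
\end{lem}
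\begin{proof}
Let $A$ be a finite even subcomplex of $\Omega^\infty\Sigma^{2m}MU$, and let $X$ be a closed manifold retracting onto $A$ as above. Represent the tautological class by $W'\to X$. We use extensions with $B=\emptyset$. For large $N$ the pair $(W'\times\P^N,\cO(1)^{\oplus N})$ has positive dimension and the same classes $\kappa_Q$.

By Proposition \ref{power} with $j=0$, the restriction of $\tilde f_!e^{MU}(\tilde\xi)$ to $A$ satisfies \eqref{phi}. A class in $MU^*(A)$ is determined by its rational classes $\kappa_Q$. So these solutions are compatible for growing $A$, and they come from a class on the whole space.
\end{proof}

\subsubsection{}
Put $\Phi_j:=\Omega^{2j}\Phi$. Looping preserves stable operations and annihilates products. Hence $\Phi_j$ satisfies \eqref{key}. We call
\begin{equation}\label{univ}
\kappa_Q\circ\Phi_{j_n}\circ\dots\circ\Phi_{j_1}\circ S_\ba\in H^*(Y_m,\Z)
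\end{equation}
a \emph{universal class of length $n$}. For $m=-d$ it is the symbol of the corresponding tautological integral. Its double loop is the universal class on $Y_{m-1}$ in which every $j_i$ is raised by one.

We call \eqref{univ} \emph{linear} if all $j_i\ge1$. In this case it is of the form $\ell^{-n}\kappa(P)$ with integral $P$. We call it \emph{special} if in addition $Q=1$.

Let $u=\kappa_1\circ\Theta$ be special, and put $u_{(i)}:=\kappa_1\circ\Phi_0^{\circ i}\circ\Theta$. By induction from \eqref{phi}, all classes $\kappa_Q\circ\Phi_0^{\circ i}\circ\Theta$ have polynomial degree at most $\ell^i$ in $\cP_m$, and
\begin{equation}\label{divided}
u_{(i)}=\ell^{-(1+\ell+\dots+\ell^{i-1})}\,u^{\ell^i}+(\text{terms of polynomial degree}<\ell^i)\ .
\end{equation}
The leading term is an $\ell$-local unit times the divided power $u^{\ell^i}/\ell^i!$.

\subsection{The indecomposables}

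\subsubsection{}\label{gamma}
Let $\fm$ be the augmentation ideal of $H_*(Y_m,\Z_{(\ell)})$, and let $J_{m,k}$ be the part of $\fm/\fm^2$ of degree $2k\ge0$. It is free, of the rank of $\pi_{2k-2m}MU_r$. Its dual $L_{m,k}$ is the module of primitive classes in $H^{2k}(Y_m,\Z_{(\ell)})$.

By \ref{wilson} we have $\fm^N/\fm^{N+1}=\mathrm{Sym}^NJ_{m,*}$. A product of $N$ primitive classes vanishes on $\fm^{N+1}$, and its value on a product of $N$ elements of $\fm$ is the permanent of the individual pairings.

The groups $J_{m,k}$ form a module $J$ over $BP_*=\Z_{(\ell)}[v_1,v_2,\dots]$. We put $\bar J:=J/\ell$ and $\cI:=(v_1,v_2,\dots)$. Each $v_i$ acts on $H_*(MU_r,\Z_{(\ell)})$ by a multiple of $\ell$. Therefore:
\begin{equation}\label{kill}
\text{if $u\in L_{m,k}$ and $\ell^nu=\kappa(P)$ with $\ell$-integral $P$, then $u$ vanishes on $\cI^{n+1}\bar J$.}
\end{equation}

\subsubsection{}
We use the following results of Ravenel and Wilson \cite[Thms.~3.14 and 5.3]{RW}.
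\begin{enumerate}
\item The double suspension $\sigma$ maps $\bar J_{m,k}$ isomorphically onto the primitives of $H_{2k+2}(Y_{m+1},\F_\ell)$.
\item With $BP$ in place of $MU_r$, the circle product makes $\bar J$ a commutative ring. It is generated by $v_i\in\bar J_{1-\ell^i,0}$, $i\ge1$, and $b_{(i)}\in\bar J_{1,\ell^i}$, $i\ge0$. For $n\ge1$,
$$r_n:=\sum_{i=1}^nv_i\,b_{(n-i)}^{\ell^i}\in\cI^2\bar J\ .$$
\end{enumerate}
Let $b\colon\bar J_{m,k}\to\bar J_{m+1,k+1}$ be the map induced by $\sigma$. For $BP$ it is multiplication by $b_{(0)}$. Define $F\colon\bar J_{m,k}\to\bar J_{m,\ell(k+1)-1}$ by $\sigma Fz=(\sigma z)^\ell$. This map is injective and $BP_*$-linear. Decomposable primitives are $\ell$-th powers \cite[Prop.~4.21]{MM}, so $\ker b=F\bar J$.

\begin{lem}\label{strict}
We have $F(\cI^n\bar J)\subseteq\cI^{n+1}\bar J$ and $b^{-1}(\cI^n\bar J)=F\bar J+\cI^n\bar J$.
\end{lem}
\begin{proof}
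It suffices to treat $BP$. Put $\mathcal R:=\F_\ell[v_i,b_{(i)}]/(r_1,r_2,\dots)$. Consider a common zero of $r_1,\dots,r_n$. If $v_i$ and $b_{(j)}$ are its first non-zero coordinates of each kind, then $r_{i+j}\ne0$, so $i+j>n$. Hence the zero set has codimension $n$, and the sequence is regular. Since $r_n$ has the bidegree of $b_{(n)}$, the ring $\mathcal R$ has the Poincar\'e series of $\F_\ell[v_i,b_{(0)}]$, which is that of $\bar J$. So the surjection $\mathcal R\to\gr_\cI\bar J$ is an isomorphism.

In particular $b$ is injective on $\bar J/\cI\bar J=\F_\ell[b_{(0)},b_{(1)},\dots]$. Thus $F\bar J\subseteq\cI\bar J$, and the first assertion follows by linearity.

Now consider $b\colon\bar J_{m,k-1}\to\bar J_{m+1,k}$, a map between spaces of equal dimension. Its kernel is isomorphic to $\bar J_{m,k/\ell-1}$, read as zero if $\ell\nmid k$. The substitution $b_{(i)}\mapsto b_{(i-1)}$ gives $\mathcal R/(b_{(0)})\cong\mathcal R$. So the cokernel of $\gr b$ is $\mathcal R_{m+1,k/\ell}$, which has the same dimension as that kernel. Hence $b$ and $\gr b$ have equal rank. This means that $b$ is strict for the filtration, which is the second assertion.
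\end{proof}

\subsubsection{}
\begin{prop}\label{detect}
If $z\in\bar J_{m,k}$ does not lie in $\cI^{n+1}\bar J$, then some special class of length at most $n$ is non-zero on $z$.
\end{prop}
\begin{proof}
We use induction on $k-2m$, for all $n\ge0$ at once. If $k<2m$, then we are in the stable range, and $\bar J_{m,k}=H_{2k-2m}(MU_r,\F_\ell)$. By \ref{segre} the classes $\kappa_1\circ S_\ba$ detect all non-zero elements.

In general let $i$ be maximal such that $z\equiv F^iz'$ modulo $\cI^{n+1}\bar J$ for some $z'$. By the first part of Lemma \ref{strict} we have $i\le n$ and $z'\notin F\bar J+\cI^{n+1-i}\bar J$. By the second part,
$$bz'\notin\cI^{n+1-i}\bar J\ .$$
This element lies in $\bar J_{m+1,(k+1)/\ell^i}$, where the induction hypothesis applies. So there is a special class $u$ on $Y_{m+1}$, of length at most $n-i$, with $\langle u,\sigma z'\rangle\ne0$.

The class $\Omega^2u_{(i)}$ is special and has length at most $n$. By \eqref{kill},
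$$\langle\Omega^2u_{(i)},z\rangle=\langle\Omega^2u_{(i)},F^iz'\rangle=\langle u_{(i)},(\sigma z')^{\ell^i}\rangle\ .$$
Lift $\sigma z'$ to $\fm$. Then \eqref{divided} and \ref{gamma} show that the right-hand side is a unit times $\langle u,\sigma z'\rangle^{\ell^i}$.
\end{proof}

\subsection{Generators}

\subsubsection{}
\begin{prop}\label{generate}
\begin{enumerate}
\item Let $u\in L_{m,k}$ be such that $\ell^nu=\kappa(P)$ with $\ell$-integral $P$. Then $u$ is a $\Z_{(\ell)}$-linear combination of linear universal classes of length at most $n$.
\item The universal classes generate the $\Z_{(\ell)}$-algebra $\cP_m\cap H^*(Y_m,\Z_{(\ell)})$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $L^n\subseteq L:=L_{m,k}$ be the module of these $u$. Let $D^n\subseteq L^n$ be the span of the linear classes of length at most $n$. By Proposition \ref{detect} and \eqref{kill}, both have the same image in $L/\ell$, namely the annihilator of $\cI^{n+1}\bar J$. Hence $L^n\subseteq D^n+\ell L^{n+1}$.

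Since $\ell\lambda_m$ is integral, we have $\ell D^{n+1}\subseteq D^n$. By iteration, $L^n\subseteq D^n+\ell^iL$ for every $i$. As $D^0$ has finite index in $L$, it follows that $L^n=D^n$.

(2) By Proposition \ref{detect} and Nakayama's lemma, the special classes contain a basis of each $L_{m,k}$. Let $\Pi$ be an $\ell$-integral element of $\cP_m$ of polynomial degree $N$. It induces an integral functional on $\fm^N/\fm^{N+1}=\mathrm{Sym}^NJ_{m,*}$. So its leading term lies in the divided power algebra of $L_{m,*}$.

This algebra is generated by the elements $u^{\ell^i}/\ell^i!$, where $u$ runs through a basis. By \eqref{divided} we can subtract from $\Pi$ a polynomial over $\Z_{(\ell)}$ in the classes $u_{(i)}$ so that the polynomial degree drops. We conclude by induction on $N$.
\end{proof}

\section{The Riemann-Roch theorem}\label{sec5}

\subsection{The formula}

\subsubsection{}
\begin{theorem}\label{main}
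Let $k\ge0$ and $d,r\ge1$. The following identities hold in $\hat H^{2k}(B,\Z)$ for all complex families $p\colon W\to B$ of dimension $d$ and all geometric bundles $V$ of rank $r$. Their coefficients do not depend on $B$, $W$ or $V$.
\begin{enumerate}
\item There is an integer polynomial $\RR_k$ in the tautological integrals such that
$$\hat c_k(\hat p_![V])=\RR_k(W,V)\ .$$
\item The class $\hat s_k(\hat p_![V])$ is an integer linear combination of tautological integrals whose weights divide $w_{k,d}$. More generally, if $w_{k,d}\mid Nw$, then $N\hat s_k(\hat p_![V])$ is such a combination with weights dividing $w$.
\end{enumerate}
\end{theorem}
\begin{proof}
The transformation $(f,V)\mapsto f_![V]$ defines a map $Y_{-d}\to\Z\times BU$. By the topological Riemann-Roch theorem, the pull-backs of $c_k$ and $s_k$ are the symbols of $\hat c_k(\hat p_![V])$ and $\hat s_k(\hat p_![V])$. In particular these symbols are integral.

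By Proposition \ref{generate}(2), for every prime $\ell$ there is an integer $N_\ell$ prime to $\ell$ such that $N_\ell c_k$ is an integer polynomial in universal classes. Finitely many $N_\ell$ generate the unit ideal. So $c_k$ itself is an integer polynomial in universal classes, for various primes. Theorem \ref{symbol}(1) gives (1).

The class $k!\,w_{k,d}(\Td\,\ch)_{k+d}$ is integral \cite[Sec.~2]{Pa}. So Proposition \ref{generate}(1) applies to $Ns_k$, where $\ell^n$ is the largest power of $\ell$ dividing $w$. We combine the primes as before and obtain (2).
\end{proof}

The symbols can be computed by localization on $M(\tau)$. So one can find $\RR_k$ by linear algebra, in a search which terminates by the theorem.

\subsubsection{}
Put $\RR:=\sum_k\RR_k$. Now let $p\colon W\to B$ be a proper submersion with closed fibres of positive even dimension and an arbitrary smooth $K$-orientation, written as $o(\nabla)+\sigma$. Every $x\in\hat K^0(W)$ has the form $[V_+]-[V_-]+a(\rho)$ with geometric bundles $V_\pm$ of positive rank. We may assume the ranks constant, since the components of $W$ can be treated separately. Define
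$$\eta:=\int_{W/B}\big(\hA^c(\nabla)\wedge\rho-\sigma\wedge R(x)\big)\ ,\qquad\theta:=\sum_{k\ge1}(-1)^{k-1}(k-1)!\,\eta_{2k-1}\ .$$

\begin{theorem}\label{general}
With the twistor family $Z$ and the line bundle $L$ of Lemma \ref{twistor}, we have in $\hat H^{ev}(B,\Z)$
$$\hat c(\hat p_!x)=\frac{\RR(Z,L\otimes q^*V_+)}{\RR(Z,L\otimes q^*V_-)}\cup\Big(1+a\Big(\sum_{n\ge1}\frac{\theta\wedge(d\theta)^{n-1}}{n!}\Big)\Big)\ .$$
\end{theorem}
\begin{proof}
By \ref{orient} and Lemma \ref{twistor},
$$\hat p_!x=\widehat{(pq)}_![L\otimes q^*V_+]-\widehat{(pq)}_![L\otimes q^*V_-]+a(\eta)\ .$$
Apply the Whitney formula and Theorem \ref{main}. The last factor is $\hat c(a(\eta))$. This follows from the homotopy formula for $\hat c(a(t\eta))$ on $[0,1]\times B$, whose curvature is $\exp d(t\theta)$.
\end{proof}

\subsubsection{}\label{odd}
The other parities reduce to this case. Let $x_{S^1}\in\hat K^1(S^1)$ be the class of \cite[Def.~5.6]{BS}, whose push-forward to a point is $1$. We have
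$$\hat p_!x=\widehat{(p\circ\mathrm{pr}_2)}_!(x_{S^1}\times x)\ ,$$
so we can always make the fibre dimension even and positive. If $x$ is then odd, the odd Chern classes of \cite{Bu} are given by
$$\hat c^{odd}_{2k-1}(\hat p_!x)=\int_{S^1\times B/B}\hat c_k\Big(\widehat{(\mathrm{id}\times p)}_!(x_{S^1}\times x)\Big)\ .$$
Theorem \ref{general} computes the integrand.

\subsubsection{}\label{recover}
Let us compare with \eqref{bs}. Put $P:=k!\,w_{k,d}(\Td\,\ch)_{k+d}$. Multiply our formula for $\hat s_k$ by $w_{k,d}$. By Lemma \ref{hext} and Theorem \ref{symbol}, the result is
$$w_{k,d}\,\hat s_k(\hat p_![V])=\int_{W/B}\hat P(T,V)\ .$$
Its image in $\hat H(B,\Q)$ gives \eqref{bs} for complex families. For the orientation $o(\nabla)$, the integral over $Z/W$ of the smooth class $\Td\cup\ch(L)$ is $A(p)$. Indeed, both are natural in the $Spin^c$-bundle with connection and have the same curvature, so the universality argument of Lemma \ref{twistor} applies. Together with the reductions above, this gives \eqref{bs} in general.

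\subsection{The weights are optimal}

\subsubsection{}
\begin{theorem}\label{sharp}
Let $k\ge0$ and $d\ge1$. Suppose that an integer polynomial in tautological integrals computes $s_k(p_![V])\in H^{2k}(B,\Z)$ for all complex families of dimension $d$ and all line bundles $V$. Then $w_{k,d}$ divides the least common multiple of the weights which occur.
\end{theorem}
\begin{proof}
Fix a prime $\ell$, and let $\Sigma(k)$ be the sum of the $\ell$-adic digits of $k$. By Legendre's formula the exponent of $\ell$ in $w_{k,d}$ is
$$n=\big\lfloor(d+\Sigma(k))/(\ell-1)\big\rfloor\ .$$
Assume $n\ge1$. We construct a family for which $s_k(p_![V])$ is non-zero modulo $\ell$, while all tautological integrals of weight not divisible by $\ell^n$ vanish modulo $\ell$. This suffices, since the empty family shows that the polynomial has no constant term.

Choose $e_1,\dots,e_n\in\{0,\dots,\ell-1\}$ with sum $\min(d,n(\ell-1))$, and put $f_i:=\ell-1-e_i$. Then $\sum f_i\le\Sigma(k)$. Let $F_e\subset\P^{e+1}$ be the Fermat hypersurface of degree $\ell$. We let $C_\ell$ act with the weights $(0,0,1,\dots,e)$ if $e\ge1$, and with the weights $(0,1)$ if $e=0$. For $N>k$ consider
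$$B:=(S^{2N+1}/C_\ell)^n\times\P^N\longrightarrow A:=(\P^N)^{n}\times\P^N\ .$$
Let $W\to B$ be the associated bundle with fibre $\prod F_{e_i}\times\P^{d-\sum e_i}$. Let $V$ be the pull-back of $\cO(1)$ from the last factor of $B$.

The ambient bundles of projective spaces come from $A$, and $W$ is cut out by a section of $\bigoplus_{i=1}^n\cO_i(\ell)$. So $[W,V]$ comes from a class $z$ on $A$ for which all $\kappa(P)(z)$ are divisible by $\ell^n$. We now apply \eqref{key} in the torsion-free ring $H^*(A,\Z)$. Each $\Phi_{\ell,j}$ lowers the divisibility by at most one factor $\ell$, and the operations for other primes preserve it. By Theorem \ref{symbol}(2), the tautological integrals in question vanish modulo $\ell$.

Let $\rho_i=\sum_{c\in\F_\ell}\rho_i(c)\chi^c$ be the equivariant holomorphic Euler characteristic of $F_{e_i}$. In $\F_\ell[\chi]/(\chi-1)^\ell$ it is a unit times $(\chi-1)^{f_i}$. For $e_i=0$ this holds because $\rho_i$ is the regular representation. For $e_i\ge1$ there are exactly $\ell$ fixed points, each with tangent weights $1,\dots,e_i$. By the holomorphic Lefschetz formula, the character at a generator is $\ell/\prod_{j=1}^{e_i}(1-\zeta^j)$ for a primitive $\ell$-th root of unity $\zeta$. It has $(1-\zeta)$-adic valuation $f_i\le\ell-2$, which gives the claim. It follows that
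$$\sum_c\rho_i(c)\,c^{f_i}\ne0\quad\text{in }\F_\ell\ .$$

Let $t_1,\dots,t_n,y\in H^2(B,\F_\ell)$ be the Chern classes of the characters $\chi$ and of $V$. Since $p_![V]=V\otimes\rho_1\otimes\dots\otimes\rho_n$, we get
$$s_k(p_![V])=\sum_{k_0+\dots+k_n=k}\binom{k}{k_0,\dots,k_n}\,y^{k_0}\prod_{i=1}^n\Big(t_i^{k_i}\sum_c\rho_i(c)\,c^{k_i}\Big)\ .$$
As $\sum f_i\le\Sigma(k)$, we can write $k=k_0+\dots+k_n$ without carries and with $\Sigma(k_i)=f_i$ for $i\ge1$. Then the multinomial coefficient is prime to $\ell$, and $c^{k_i}=c^{f_i}$ on $\F_\ell$. So this monomial has a non-zero coefficient.
\end{proof}

\subsection{Examples}

\subsubsection{}
Let $N$ be a closed odd-dimensional Riemannian $Spin^c$-manifold with a $Spin^c$-extension of the Levi-Civita connection. Let $V\to N$ be a geometric bundle, and let $\bar\eta:=\frac12(\eta(D_V)+\dim\ker D_V)$. Cheeger and Simons \cite[Sec.~9]{CS} express $\bar\eta$ modulo $\Q$ by differential characters on $N$.

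Let $\mathbf L$ be the Poincar\'e bundle on $S^1\times S^1$ used in \cite[Sec.~5.4]{BS}, and let $Z\to S^1$ be the twistor family of $N\times S^1\times S^1\to S^1$.

\begin{kor}\label{eta}
The class of $\bar\eta$ in $\R/\Z$ is an integer linear combination of integral Cheeger-Simons numbers of the closed manifolds $\Phi_\ell\cdots\Phi_\ell Z_\ba$, formed with the bundle $L\otimes q^*(V\boxtimes\mathbf L)$. The combination depends only on $\dim N$ and $\rk V$.
\end{kor}
\begin{proof}
By the definition of the relations in \cite{BS}, the push-forward of $[V]$ to $\hat K^1(*)$ is $\pm a(\bar\eta)$. The push-forward of $[\mathbf L]$ to $S^1$ is $x_{S^1}$. So that of $[V\boxtimes\mathbf L]$ is $\pm a(\bar\eta\,dt)$, with a universal sign. Its class $\hat c_1=\hat s_1$ takes the value $\pm\bar\eta$ on $S^1$. Apply Lemma \ref{twistor} and Theorem \ref{main}(2), and evaluate on $S^1$.
\end{proof}

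\subsubsection{}
We finally prove \eqref{mumford}. Here $V$ is trivial, and we can use $MU$ in place of $MU_r$. The last two integrals are $\hat\kappa_1(\Phi_{3,2}(W,0))$ and $\hat\kappa_1(\Phi_{2,1}\Phi_{2,2}(W,0))$. We first compute their symbols modulo $c_2$, that is, for a line $\tau$ with Chern class $x$.

For $\ell=2$ the model $M(\tau)$ is a line of weight $2x$, and $\cN$ has weight $-x$ at the origin. Localization gives $\lambda_1Q=\frac x2\,Q(\tau+\tau^2-2\tau^{-1})$. In particular $\lambda_11=\frac12c_1$, and $\lambda_1\lambda_11=\frac54x^2$.

For $\ell=3$ there are three fixed points. Two have tangent weights $(-x,3x)$ and $e(\cN)=2x^2$. The third has tangent weights $(x,x)$ and $e(\cN)=x^2$. So $\lambda_11=(-\frac43-\frac43+1)x^2=-\frac53x^2$.

Since $3-\frac53-\frac54=\frac1{12}$, the symbols of the two sides of \eqref{mumford} differ by $t\,\kappa_{c_2}$ for some $t\in\Q$. This difference is an integral class on $\Omega^{\infty+2}MU$. Evaluating it on the elements $[\P^2]$ and $[\P^1\times\P^1]$ of $\pi_2$ gives $3t,4t\in\Z$, so $t\in\Z$. By Theorem \ref{symbol} the two sides differ by $t\int_{W/B}\hat c_2(T)$. This is zero because $T$ is a line bundle.

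\section{Conclusion}

The integral smooth Chern classes of an analytic push-forward are given exactly by fibre integrals of Cheeger-Simons classes, once resolved cyclic powers of the fibre are admitted. For the Newton classes of complex families, the number $w_{k,d}$ measures precisely how many of these powers are needed.

Some questions remain. We have an algorithm for the polynomials $\RR_k$, but no closed formula. We have also not determined the least weights for the classes $\hat c_k$ with $k\ge2$, or for $Spin^c$-families, where the twistor bundle raises the dimension.

\end{document}
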